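\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\BBE}{\mathbb{E}}
\newcommand{\BFP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that degenerate graphs have\\ linear Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that in every two-coloring of the edges of the complete graph on $2^{40dr}n$ vertices, one color contains all $d$-degenerate $r$-colorable graphs on $n$ vertices. This includes the theorem by which Lee settled a conjecture of Burr and Erd\H{o}s. The proof embeds the vertices at random in their degeneracy order, and decomposes neither the graph nor the host.
\end{abstract}

\section{Introduction} \label{sec:intro}

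Ramsey's theorem \cite{Ramsey} says that any given graph $H$ appears in a single color once the edges of a large enough complete graph $K_N$ are colored red and blue. The least $N$ that suffices is the {\em Ramsey number} $r(H)$. For cliques it grows exponentially: Erd\H{o}s and Szekeres \cite{ErSz} showed that $r(K_m) \le 4^m$, and Erd\H{o}s \cite{Erdos47} showed that $r(K_m) \ge 2^{m/2}$ for $m \ge 3$.

Sparse graphs behave differently. Call $H$ {\em $d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. This is equivalent to every subgraph having minimum degree at most $d$. In 1973, Burr and Erd\H{o}s \cite{BuEr} conjectured that such a graph on $n$ vertices has $r(H) \le c_d n$. Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{CRST} proved a linear bound under the stronger assumption of bounded maximum degree. For degenerate graphs, Kostochka and R\"odl \cite{KoRo} obtained a quadratic bound, and Kostochka and Sudakov \cite{KoSu} and then Fox and Sudakov \cite{FoSu09} obtained bounds of the form $n^{1+o(1)}$ by dependent random choice (see \cite{FoSu11}).

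The conjecture was proved by Lee \cite{Lee}. A graph, or a color in an edge coloring, is {\em universal} for a family of graphs if it contains a copy of every member. Lee's main theorem states that for an absolute constant $c$, if $n \ge 2^{d^2 2^{cr}}$ and $N \ge 2^{d2^{cr}}n$, then every edge two-coloring of $K_N$ has a color that is universal for the $d$-degenerate $r$-colorable graphs on at most $n$ vertices. His proof has three stages. It first finds $r$ host sets by iterating dependent random choice. It then cuts $H$ into about $\log n$ layers and partitions the host sets at random to match, showing that certain moment bounds survive. Finally it analyzes a random greedy embedding by means of a tree of auxiliary probability measures.

The first stage was recently much improved. Dragani\'c and Sudakov \cite{DrSu} proved that a graph with many cliques contains all bounded degree graphs of linear size. They remarked that a variant of their argument, together with Lee's embedding technique, gives $r(H) \le 2^{O(d^2)}n$ for large $d$-degenerate graphs. Chen and Lin \cite{ChLi} obtained all the host sets from one random clique and proved $r(H) \le 2^{O(dr)}n$ for $d$-degenerate $r$-colorable $H$. Their proof keeps the layers and the random partition, and quotes Lee's embedding theorem \cite[Theorem 4.2]{Lee} for the third stage. The extension to hypergraphs by Fox, Sankar, Simkin, Tidor, and Zhou \cite{FSSTZ} also uses Lee's process.

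\medskip

Here we remove the second stage and replace the third by two short lemmas. The only outside result needed is $r(K_m) \le 4^m$.

\begin{thm} \label{thm:main}
Let $d, r, n$ be positive integers and let $N \ge 2^{40dr}n$. Every edge two-coloring of $K_N$ has a color that is universal for the $d$-degenerate $r$-colorable graphs on at most $n$ vertices.
\end{thm}

Since $40r \le 2^{6r}$, this gives Lee's theorem with $c=6$ and with no restriction on $n$. Taking $r = d+1$ gives the Burr--Erd\H{o}s conjecture. The bound has the same form as that of Chen and Lin, so our contribution is the proof. The same argument gives a density version for bipartite graphs, which contains \cite[Theorem 1.2]{Lee}.

\begin{thm} \label{thm:bipartite}
Let $d,n$ be positive integers, let $\alpha > 0$, and let $N \ge 200d^2\alpha^{-4d}n$. Every graph with $N$ vertices and average degree at least $\alpha N$ is universal for the $d$-degenerate bipartite graphs on at most $n$ vertices.
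\end{thm}

Several ideas are borrowed. Keeping part of a fixed clique inside every candidate set is the mechanism of \cite{DrSu} and \cite{ChLi}. Lemma~\ref{lem:count}, and the pigeonhole step in Section~\ref{sec:general}, are versions of steps in \cite[Lemma 2.1]{ChLi}. The rule for choosing an image is Lee's, as is the idea of using higher moments and the AM--GM inequality to control the bias of the process. Weighting a tuple by the inverse size of its common neighborhood goes back to Alon, Krivelevich, and Sudakov \cite{AKS}. The new steps are Lemma~\ref{lem:defect}, which controls the bias by a direct induction along the degeneracy order, and Lemma~\ref{lem:crowded}, which obtains injectivity from a standard exponential moment in place of the layers and the partition.

Section~\ref{sec:prelim} contains a counting lemma and an outline. Section~\ref{sec:embedding} proves an embedding theorem, from which both results are deduced in Section~\ref{sec:main}. Section~\ref{sec:remarks} collects some remarks.

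\medskip

\noindent \textbf{Notation}. We write $[n] = \{1,\ldots,n\}$, and $\one[\cdot]$ for the indicator of an event. The host graph $G$ has vertex set $V$, and $N = |V|$. Tuples may have repeated entries. Given one or more tuples of vertices, $\Gamma(\cdots)$ is the set of vertices of $G$ adjacent to all their entries.

\section{Preliminaries} \label{sec:prelim}

\subsection{Frames}

Fix a positive integer $d$.

\begin{dfn}
An {\em $r$-frame} in $G$ is a sequence $T = (T_1, \ldots, T_r)$ of $2d$-tuples of vertices such that, for $j \ne k$, every entry of $T_j$ is adjacent to every entry of $T_k$. The number of $r$-frames is denoted by $f_r$.
\end{dfn}

Let $r \ge 2$. Deleting $T_j$ from an $r$-frame $T$ leaves an $(r-1)$-frame, which we call $T_{-j}$. For $j \in [r]$ and $b \ge 0$, let $\mathcal{A}_{j,b}$ be the set of pairs $(T,Q)$ such that $T$ is an $r$-frame, $Q \in V^b$, and all entries of $T_j$ lie in $\Gamma(T_{-j},Q)$. In particular, $\Gamma(T_{-j},Q)$ is nonempty for these pairs.

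\begin{lem} \label{lem:count}
For all $j \in [r]$ and $b \ge 0$,
\[
	\sum_{(T,Q) \in \mathcal{A}_{j,b}} |\Gamma(T_{-j},Q)|^{-2d} \le f_{r-1} N^b.
\]
\end{lem}
\begin{proof}
There are at most $f_{r-1}N^b$ choices of $(T_{-j},Q)$. Each leaves at most $|\Gamma(T_{-j},Q)|^{2d}$ choices of $T_j$, and so contributes at most $1$ to the sum.
\end{proof}

\subsection{Outline of proof}

We choose a random frame $T$ and embed the vertices of $H$ one at a time. A vertex of color $j$, whose earlier neighbors have been mapped to the tuple $Q$, is sent to a random vertex of its {\em candidate set} $\Gamma(T_{-j},Q)$.

Lemma~\ref{lem:count} bounds an inverse moment of order $2d$ of the size of this set, with $Q$ uniformly distributed. The true distribution of $Q$ is biased, but the bias is bounded by a product of at most $d$ inverse sizes of earlier candidate sets. The moment of order $2d$ absorbs these $d$ factors, and induction shows that every candidate set has small expected inverse size.

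A vertex with $\ell$ candidates lands on any given vertex of $G$ with probability at most $2/\ell$. So if the inverse sizes have a small sum, the image of $H$ is spread as thinly as a sparse random set. It then never covers half of a candidate set, and collisions can always be avoided.

\section{Embedding scheme} \label{sec:embedding}

\begin{thm} \label{thm:embed}
Let $d,n \ge 1$ and $r \ge 2$ be integers. If a graph $G$ on $N$ vertices satisfies
\[
	f_r \ge (200d^2nN)^d f_{r-1} > 0,
\]
then it is universal for the $d$-degenerate $r$-colorable graphs on at most $n$ vertices.
\end{thm}

Put $\theta = 100d^2n$. The hypothesis reads $f_r \ge (2\theta N)^d f_{r-1}$. Since $f_r \le N^{2d}f_{r-1}$, it implies $\theta \le N$. With Lemma~\ref{lem:count} it also gives
\begin{equation} \label{eq:count}
	\frac{1}{f_r}\sum_{(T,Q) \in \mathcal{A}_{j,b}} |\Gamma(T_{-j},Q)|^{-2d} \le \frac{N^b}{(2\theta N)^d}.
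\end{equation}

Let $H$ be a graph in the family. After adding isolated vertices, we may assume that $V(H) = [n]$ and that for each $i$ the set $B_i$ of neighbors $u < i$ has size at most $d$. Fix a proper coloring $c : [n] \to [r]$. We construct images $x_1, \ldots, x_n \in V$ as follows.
\begin{itemize}
\item[1.] Choose an $r$-frame $\bT$ uniformly at random.
\item[2.] For $i = 1, \ldots, n$, let $Q_i = (x_u)_{u \in B_i}$ and $L_i = \Gamma(\bT_{-c(i)}, Q_i)$. Call $i$ {\em crowded} if more than half of the elements of $L_i$ occur among $x_1, \ldots, x_{i-1}$. If $i$ is crowded, choose $x_i$ uniformly from $L_i$. Otherwise choose it uniformly from $L_i \setminus \{x_1, \ldots, x_{i-1}\}$.
\end{itemize}
For $u \in B_i$ we have $c(u) \ne c(i)$, so $x_u \in L_u$ is adjacent to all entries of $\bT_{c(i)}$. As $\bT$ is a frame, these entries therefore lie in $L_i$. Thus $L_i$ is never empty, and we always have
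\begin{equation} \label{eq:admissible}
	(\bT, Q_i) \in \mathcal{A}_{c(i),|B_i|}.
\end{equation}
The map $i \mapsto x_i$ sends edges to edges. If no vertex is crowded, it is also injective, and we have a copy of $H$.

\subsection{Proof of Theorem~\ref{thm:embed}}

Write $\BFP_T$ and $\BBE_T$ for probability and expectation conditioned on $\bT = T$. The set $L_k$ is determined before $x_k$ is chosen, and for every $v \in V$,
\begin{equation} \label{eq:spread}
	\BFP_T(x_k = v \mid x_1, \ldots, x_{k-1}) \le \frac{2}{|L_k|}.
\end{equation}
We use this through the following observation. Suppose that $Y_k \ge 0$ is a function of $x_1, \ldots, x_k$ with $\BBE_T[Y_k \mid x_1, \ldots, x_{k-1}] \le 1$, for each $k \in [n]$. Removing the factors one at a time, starting with the last, gives
\begin{equation} \label{eq:product}
	\BBE_T[Y_1 Y_2 \cdots Y_n] \le 1.
\end{equation}

The first lemma says that candidate sets are typically large. Put $\omega_i = \theta/|L_i|$, which is Lee's defect without its truncation.

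\begin{lem} \label{lem:defect}
$\BBE[\omega_i] \le 1$ for every $i \in [n]$.
\end{lem}
\begin{proof}
We use induction on $i$. Let $j = c(i)$ and $b = |B_i|$, and define
\[
	Z = \omega_i^{2d} \prod_{u \in B_i} \omega_u^{-1}.
\]
Consider the $2d$ numbers consisting of $Z$, the $\omega_u$ for $u \in B_i$, and $2d-b-1 \ge 0$ ones. Their geometric mean is $\omega_i$, so
\[
	\omega_i \le \frac{1}{2d}\Big( Z + \sum_{u \in B_i} \omega_u + (2d-b-1) \Big).
\]
By the inductive hypothesis, it suffices to show that $\BBE[Z] \le 1$.

Fix $(T,Q) \in \mathcal{A}_{j,b}$ and write $Q = (q_u)_{u \in B_i}$. By \eqref{eq:spread}, we may apply \eqref{eq:product} with $Y_u = \frac12 |L_u| \, \one[x_u = q_u]$ for $u \in B_i$ and $Y_u = 1$ for all other $u$. This gives
\[
	\BBE_T\Big[ \one[Q_i = Q] \prod_{u \in B_i} \omega_u^{-1} \Big] \le \Big(\frac{2}{\theta}\Big)^b.
\]
When $\bT = T$ and $Q_i = Q$, we have $\omega_i = \theta/|\Gamma(T_{-j},Q)|$. Hence, by \eqref{eq:admissible} and \eqref{eq:count},
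\[
	\BBE[Z] \le \frac{1}{f_r} \sum_{(T,Q) \in \mathcal{A}_{j,b}} \frac{\theta^{2d}}{|\Gamma(T_{-j},Q)|^{2d}} \Big(\frac{2}{\theta}\Big)^b
	\le \frac{\theta^{2d}}{(2\theta N)^d}\Big(\frac{2N}{\theta}\Big)^b
	= \Big(\frac{\theta}{2N}\Big)^{d-b} \le 1. \qedhere
\]
\end{proof}

Let $E$ be the event that $\sum_{k \in [n]} 1/|L_k| \le 1/12$. The second lemma says that crowding is unlikely to occur together with $E$.

\begin{lem} \label{lem:crowded}
$\BFP(E \text{ holds and } i \text{ is crowded}) \le 0.72/n$ for every $i \in [n]$.
\end{lem}
\begin{proof}
Let $j = c(i)$ and $b = |B_i|$. Fix $(T,Q) \in \mathcal{A}_{j,b}$ and put $S = \Gamma(T_{-j},Q)$. Define
\[
	Y_k = 2^{\one[x_k \in S]} \, e^{-2|S|/|L_k|}.
\]
By \eqref{eq:spread}, the conditional expectation of $2^{\one[x_k \in S]}$ is at most $1 + 2|S|/|L_k| \le e^{2|S|/|L_k|}$, so \eqref{eq:product} applies.

Suppose that $\bT = T$, $Q_i = Q$, $E$ holds, and $i$ is crowded. Then $L_i = S$, so more than $|S|/2$ of the $x_k$ lie in $S$. Since $\ln 2 > 2/3$,
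\[
	Y_1 \cdots Y_n \ge 2^{|S|/2} e^{-|S|/6} \ge e^{|S|/6} = \big(e^{|S|/(12d)}\big)^{2d} \ge \Big(\frac{|S|}{12d}\Big)^{2d}.
\]
Markov's inequality now gives
\[
	\BFP_T(Q_i = Q,\ E \text{ holds, and } i \text{ is crowded}) \le \frac{(12d)^{2d}}{|\Gamma(T_{-j},Q)|^{2d}}.
\]
Multiply by $\BFP(\bT = T) = 1/f_r$ and sum over $(T,Q) \in \mathcal{A}_{j,b}$. By \eqref{eq:admissible} and \eqref{eq:count}, the probability in the statement is at most
\[
	\frac{(12d)^{2d}N^b}{(2\theta N)^d} \le \Big(\frac{72d^2}{\theta}\Big)^d = \Big(\frac{0.72}{n}\Big)^d \le \frac{0.72}{n}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
By Lemma~\ref{lem:defect}, the sum $\sum_k 1/|L_k|$ has expectation at most $n/\theta \le 1/100$. So $E$ fails with probability at most $0.12$, by Markov's inequality. By Lemma~\ref{lem:crowded}, some vertex is crowded with probability at most $0.12 + 0.72 < 1$. Hence some outcome has no crowded vertex, and it is a copy of $H$ in $G$.
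\end{proof}

\section{Proof of the main theorem} \label{sec:main}

It remains to count frames.

\subsection{Bipartite graphs}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Put $t = 2d$, so that $f_1 = N^t$. Two applications of convexity give
\[
	\frac{f_2}{f_1} = \frac{1}{N^t}\sum_{T_1 \in V^t} |\Gamma(T_1)|^t
	\ge \Big( \frac{1}{N^t} \sum_{v \in V} \deg(v)^t \Big)^t
	\ge (\alpha^t N)^t = (\alpha^{4d}N^2)^d.
\]
This is at least $(200d^2nN)^d$, so Theorem~\ref{thm:embed} applies with $r = 2$.
\end{proof}

\subsection{General graphs} \label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m = 4dr$ and $R = 4^m = 2^{8dr}$. We begin with a double count due to Erd\H{o}s \cite{Erdos62}. Every set of $R$ vertices contains a monochromatic $K_m$, and each $K_m$ lies in $\binom{N-m}{R-m}$ such sets. So the number of monochromatic copies of $K_m$ is at least
\[
	\binom{N}{R} \Big/ \binom{N-m}{R-m} = \binom{N}{m} \Big/ \binom{R}{m} \ge (N/R)^m.
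\]
Let $G$ be the graph of a color that has at least half of them. Each of the $m! \ge 2$ orderings of such a clique, cut into blocks of length $2d$, is a $2r$-frame. Hence $f_{2r} \ge (N/R)^{4dr}$, and in particular $f_s > 0$ for all $s \le 2r$. Since $f_r \le N^{2dr}$,
\[
	\prod_{s=r+1}^{2r} \frac{f_s}{f_{s-1}} = \frac{f_{2r}}{f_r} \ge \Big(\frac{N^2}{R^4}\Big)^{dr}.
\]
Therefore $f_s \ge (N^2/R^4)^d f_{s-1}$ for some $s > r$. As $N/R^4 \ge 2^{8dr}n \ge 200d^2n$, Theorem~\ref{thm:embed} applies with $s$ in place of $r$. Every $r$-colorable graph is $s$-colorable, so $G$ is universal for the required family.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

\noindent \textbf{More colors}. Suppose that the edges of $K_N$ receive $k$ colors, and let $R$ be the $k$-color Ramsey number of $K_{4dr}$. The count in Section~\ref{sec:general} gives a color with $f_{2r} \ge (N/R)^{4dr}/k$, and hence with $f_s \ge (N^2/(kR^4))^d f_{s-1}$ for some $s > r$. Thus Theorem~\ref{thm:main} holds for $k$ colors when $N \ge 200d^2kR^4n$. A bound of the same form was noted in \cite{ChLi}.

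\medskip

\noindent \textbf{Tur\'an numbers}. In Theorem~\ref{thm:bipartite}, $\alpha$ may depend on $N$. Since $200d^2 \le 4^{4d}$, every $N$-vertex graph with at least $2n^{1/(4d)}N^{2-1/(4d)}$ edges contains all $d$-degenerate bipartite graphs on $n$ vertices. This recovers the exponent $2 - 1/(4d)$ of Alon, Krivelevich, and Sudakov \cite{AKS}.

\medskip

\noindent \textbf{The dependence on $d$}. For fixed $r \ge 2$, the exponent in Theorem~\ref{thm:main} has the right order in $d$, by a construction of Graham, R\"odl, and Ruci\'nski \cite{GRR}. Sudakov \cite{Sudakov} suggested that $r(H) \le 2^{O(d)}n$ should hold whatever the chromatic number. Our argument does not reach this. In a random coloring, the common neighborhood of $r-1$ blocks of $2d$ distinct vertices contains only a $2^{-\Omega(dr)}$ fraction of the vertices, so a proof along these lines would have to replace frames by something smaller.

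\end{document}
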